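\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}

\title{Macroscopic clusters and exact large-$N$ steady state of run-and-tumble particles with jamming interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run-and-tumble particles (RTPs) that jam on contact gather into clusters without attracting each other. On the one-dimensional torus their steady state is known only for two and three particles, and it has been asked whether a macroscopic cluster forms when the number $N$ of particles is large. We answer this question for all tumble rates $\omega$ and torus lengths $\ell$: the fraction of particles in the largest cluster vanishes if and only if $N\omega\ell\to\infty$. In particular, no macroscopic cluster survives the thermodynamic limit, whatever the density and the activity. When $N\omega\ell$ converges, we determine the limiting steady state. The number of clusters follows a Bessel law and, given this number, the cluster sizes and the distances between clusters are independent and uniformly distributed. This yields the exponential cluster-size law predicted by Soto and Golestanian as an iterated limit. The proof combines a scaling limit of the dynamics with a uniform mixing bound, obtained from an order-preserving coupling.
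\end{abstract}

\noindent{\bf Keywords:} run-and-tumble particles, jamming, clustering, invariant measure, coupling, coalescing Brownian motions.

\section{Introduction, models and main results}

\subsection{Introduction}

Self-propelled particles that block one another form clusters, and in two or more dimensions this can lead to motility-induced phase separation~\cite{CT}. A minimal microscopic model consists of $N$ run-and-tumble particles (RTPs) on a one-dimensional torus. They move at constant speed, reverse direction at random times and jam when they meet. The dynamics is not reversible, and no general principle provides its invariant measure.

Exact results are limited to very few particles. The steady state of a pair was computed on the lattice in~\cite{SEB} and in continuous space in~\cite{HGM23}, and that of three particles in~\cite{HGM25}. For large $N$, the available picture rests on simulations and approximations. Soto and Golestanian~\cite{SG} observed on the lattice that cluster sizes are exponentially distributed, with a mean proportional to the inverse square root of the tumble rate, and gave a kinetic explanation. Dandekar, Chakraborti and Rajesh~\cite{DCR} rewrote the model as a mass transport process and approximated it, for rare tumbles, by a coalescence-fragmentation model. An argument against phase separation, based on a modified tumbling rule, appears in~\cite{MRM}. To our knowledge, none of these predictions has been proved for jamming RTPs. Hahn, Guillin and Michel~\cite{HGM25} single out as an open question whether the $N$-particle system forms one macroscopic cluster or fragments. They also conjecture that the steady state has a grand-canonical structure, with a geometric weight for each additional cluster.

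In this work, we decide for all values of the parameters whether a macroscopic cluster forms. We also compute the large-$N$ steady state in the window where the answer changes, and find that it has the conjectured structure.

The strategy comes from the study of a pair of RTPs by Guillin, Hahn and Michel~\cite{GHM}. They drive two copies of the process with the same velocities, so that order is preserved and coalescence reduces to a hitting time. The resulting mixing bound is uniform along an approximating sequence, which turns convergence of the dynamics into convergence of the invariant measures. We apply this scheme as $N\to\infty$, and use order preservation once more to reach all larger tori. The main new step is the scaling limit of the dynamics. In this limit the empty intervals of the torus perform coalescing Brownian motions among the particle labels, and they split when a second tumble interrupts a run. This is the mechanism described in~\cite{SG,DCR}. Our way of counting only the splittings that are not quickly undone is inspired by the relevant separation points of the Brownian net~\cite{SSS}.

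\subsection{Models and main results}

\subsubsection{The $N$-particle process}

We use the continuous model of~\cite{HGM25}. For $N=2$ it is the instantaneous tumble process of~\cite{GHM}.

\begin{definition}[Jamming RTPs]
Let $N\ge2$ and $\ell,\omega>0$. The positions $x_i\in\mathbb R$, $i\in\Z$, satisfy $x_i\le x_{i+1}$ and $x_{i+N}=x_i+\ell$. The velocities $\sigma_i=\sigma_{i+N}\in\{-1,1\}$ change sign independently at rate $\omega$. Particle $i$ is at rest if there is $j$ with $x_j=x_i$, $\sigma_j=-\sigma_i$ and $\sigma_i(j-i)>0$. Otherwise it moves with velocity $\sigma_i$.
\end{definition}

Let $\eta_i=x_{i+1}-x_i$ be the gaps. The Markov process $(\eta,\sigma)$ has a unique invariant probability $\pi_N$ (Proposition~\ref{prop:order}). A \emph{cluster} is a maximal set of consecutive particles at the same position, and a \emph{void} is a positive gap. There are as many voids as clusters, say $n_C$. We record them in the marked point configuration
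\[
\xi(\eta)=\{(i/N,\ \eta_i/\ell):\ i\in\Z/N\Z,\ \eta_i>0\}
\]
on $\T=\mathbb R/\Z$. The spacings between the points are the cluster sizes divided by $N$. The marks are the void lengths divided by $\ell$.

\subsubsection{The limiting steady state}

\begin{definition}
Let $\Xi_n$ be the space of sets of $n$ distinct points of $\T$, carrying nonnegative marks that sum to $1$. Let $\Xi$ be the topological disjoint union of the $\Xi_n$, $n\ge1$. Let $\lambda_n$ be the Lebesgue measure on $\Xi_n$, which has total mass $1/(n!\,(n-1)!)$. For $\theta\ge0$ set
\[
\gamma_\theta=\frac1{Z_\theta}\sum_{n\ge1}\theta^{n-1}\lambda_n,\qquad
Z_\theta=\sum_{n\ge1}\frac{\theta^{n-1}}{n!\,(n-1)!}=\frac{I_1(2\sqrt\theta)}{\sqrt\theta},
\]
where $I_1$ is the modified Bessel function and $Z_0=1$.
\end{definition}

\subsubsection{Main results}

In the following theorem $N\to\infty$, and $\omega$ and $\ell$ may depend on $N$.

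\begin{thm}\label{thm:main}
There are absolute constants $\kappa,C\in(0,\infty)$ such that the following holds.
\begin{enumerate}[label={\normalfont(\arabic*)}]
\item If $N\omega\ell\to z\in[0,\infty)$, then the law of $\xi(\eta)$ under $\pi_N$ converges to $\gamma_{\kappa z}$. In particular
\[
\pi_N(n_C=n)\longrightarrow\frac1{Z_{\kappa z}}\,\frac{(\kappa z)^{n-1}}{n!\,(n-1)!}.
\]
Given $n_C=n$, the vectors of rescaled cluster sizes and void lengths, read from a uniformly chosen cluster, become independent and uniform on the simplex.
\item In the same regime, the mixing time is of order $N^2/\omega$.
\item If $N\omega\ell\to\infty$, then under $\pi_N$ the fraction of particles in the largest cluster tends to $0$ in probability.
\item If $\omega\ell/N\to\alpha\in(0,1/2]$, then $\limsup\E_{\pi_N}[n_C]/N\le C\sqrt\alpha\,\log^4(1/\alpha)$.
\end{enumerate}
\end{thm}

Points (1) and (3) reveal three regimes:
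\begin{itemize}
\item for $N\omega\ell\ll1$, all particles form a single cluster;
\item for $N\omega\ell$ of order one, there are finitely many clusters, all macroscopic;
\item for $N\omega\ell\gg1$, no cluster is macroscopic. This covers the thermodynamic limit at every density and activity.
\end{itemize}
The threshold has a heuristic explanation. Voids split at a total rate of order $\omega^2\ell$. The two parts drift a distance $N$ apart with probability of order $1/N$, and then need a time $N^2/\omega$ to merge again. The product of these three factors is $N\omega\ell$.

Consecutive weights of $\gamma_\theta$ have ratio $\theta/(n(n+1))$, so the number of points is asymptotic to $\sqrt\theta$ as $\theta\to\infty$. Hence, if $N\to\infty$ and then $z\to\infty$, cluster sizes become exponential with mean $(\kappa\omega\ell/N)^{-1/2}$. This is the law predicted in~\cite{SG}. The constant $\kappa$ is given by~\eqref{eq:kappa}, and we do not know it in closed form.

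We do not prove this law in the thermodynamic limit itself. There, point (4) gives the predicted lower bound on the mean cluster size up to a logarithmic factor, while point (3) only shows that clusters have size $o(N)$. Whether their sizes are tight at fixed density remains open.

\subsubsection{Plan of the paper}

Section~\ref{sec:order} proves order preservation and studies the process in which runs are completed instantaneously. Section~\ref{sec:comp} compares the true process with it and proves point (4). The scaling limit is obtained in Section~\ref{sec:limit}. Section~\ref{sec:mix} bounds the mixing time and deduces points (1)--(3). The appendix treats the limit equation and its invariant measure.

Multiplying space and time by $\omega$ reduces everything to $\omega=1$, which is assumed from now on. We write $\br s=\sqrt{1+s}$.

\section{Order preservation and the instantaneous process}\label{sec:order}

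\subsection{Order preservation}

We say that \emph{site} $i$ lies between particles $i$ and $i+1$ and carries \emph{mass} $\eta_i$. It is a \emph{well} if $(\sigma_i,\sigma_{i+1})=(-1,1)$ and a \emph{ridge} if $(\sigma_i,\sigma_{i+1})=(1,-1)$. If all velocities are equal, the gaps do not change. Otherwise the particles between two consecutive wells form a \emph{block}, which contains exactly one ridge $p$. Between two flips, each particle $i$ of this block moves at unit speed to the \emph{target} $\bar x_i=(x_p+x_{p+1})/2$ and stops there. This takes no longer than the total mass inside the block, hence at most $\ell$.

\begin{prop}\label{prop:order}
The process $(\eta,\sigma)$ has a unique invariant probability and converges to it. If $\ell\le\ell'$, the corresponding invariant measures can be coupled so that $\eta_i\le\eta_i'$ for all $i$.
\end{prop}

\begin{proof}
From any state, with probability bounded below, $\sigma=(1,-1,\dots,-1)$ throughout $[1,1+\ell]$. All the mass is then at site $N$, so Doeblin's condition holds.

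After a time $t$ without flips, $\eta_i$ has become
\[
\begin{cases}
\min\bigl(\eta_i,(\bar x_i-x_i-t)_+\bigr)&\text{if }\sigma_i=\sigma_{i+1}=1,\\
\min\bigl(\eta_i,(x_{i+1}-\bar x_{i+1}-t)_+\bigr)&\text{if }\sigma_i=\sigma_{i+1}=-1,\\
(\eta_i-2t)_+&\text{at a ridge},\\
\eta_i+\min(t,x_i-\bar x_i)+\min(t,\bar x_{i+1}-x_{i+1})&\text{at a well}.
\end{cases}
\]
The distance from a particle to its target is a nonnegative linear combination of gaps, so these expressions are nondecreasing in $\eta$. Two processes driven by the same velocities therefore stay ordered, and we let $t\to\infty$.
\end{proof}

\subsection{The instantaneous process}

Let $\bar\eta=\Pi_\sigma\eta$ be the gaps of $\bar x$. The map $\Pi_\sigma$ is linear. Mass at a well stays there. Mass at a site with velocities $(1,1)$ goes to the first well on the left, and with $(-1,-1)$ to the first well on the right. Mass at a ridge is shared equally between these two wells. For constant $\sigma$ we let $\Pi_\sigma$ be the identity. The vector $\bar\eta(t)$ is constant between flips.

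\begin{definition}[Instantaneous process]
The instantaneous process $\zeta(t)$ starts from a vector carried by the wells, and is replaced by $\Pi_{\sigma(t)}\zeta(t-)$ at each flip.
\end{definition}

Each atom of $\zeta$ is carried by a \emph{walker}. A walker at the well $y$ jumps to the next well on the right when $\sigma_{y+1}$ flips, and to the next well on the left when $\sigma_y$ flips. Walkers driven by the same velocities never cross, and they stay together once they meet.

Write $\sigma^k$ for $\sigma$ with its $k$-th velocity flipped. At this flip $\bar\eta$ becomes $\Pi_{\sigma^k}\eta$, whereas the instantaneous rule would give $\Pi_{\sigma^k}\bar\eta$. We call the flip a \emph{kick} if these two vectors differ.

\begin{lem}\label{lem:kick}
Assume that neither $\sigma$ nor $\sigma^k$ is constant. The flip can be a kick only if it creates a ridge $p\in\{k-1,k\}$ and one of the particles $p,p+1$ is moving. The two vectors then differ by a transfer of mass $\frac12|x_p-\bar x_p+x_{p+1}-\bar x_{p+1}|$ between the two wells that bound the block of $p$.
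\end{lem}

\begin{proof}
A flip creates at most one ridge. At a ridge $p$ that was already present, $x_p+x_{p+1}=\bar x_p+\bar x_{p+1}$, so its block has the same target under both rules. Only the block of the new ridge can be shifted, and it is shifted by the stated amount.
\end{proof}

The effect of a kick thus disappears once the walkers issued from these two wells have met.

\subsection{Walkers on the line}

Consider finitely many walkers on $\Z$, with independent stationary velocities. We realize the flips by resampling each velocity with a fair coin at rate $2$. As is usual in such environments (see for instance~\cite{BZ}), we reveal a velocity only when a walker needs it.

Let $K_t$ be the finite set of revealed velocities. It contains the two velocities at each walker's well. A jumping walker reveals velocities one by one until it finds its new well. A revealed velocity is forgotten when it is resampled, unless it belongs to a walker's well. Given this history, the other velocities are independent fair signs. The walkers and the revealed values therefore form a Markov chain, whose generator we denote by $\mathcal L$. It may be started from any finite revealed set $K_0$.

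\begin{lem}\label{lem:line}
With constants depending only on the number of walkers and on $q$, the following holds.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\mathcal LV\le-V+C$ for $V=|K|^q$ with $q\ge1$, and for $V=e^{|K|/2}$.
\item For each walker $Y$, the limit $\hat Y_t=\lim_{s\to\infty}\E[Y_s\mid\text{history up to }t]$ exists and is a martingale. Moreover $|\hat Y_t-Y_t|\le C|K_t|$, and for every bounded stopping time $\rho$,
\[
\E\sup_{t\le\rho}|\hat Y_t-\hat Y_0|^2\le C(\E\rho+|K_0|^3).
\]
\item There is $D\in(0,\infty)$ such that $Y_{tN^2/D}/N$ converges to a standard Brownian motion.
\item Let $Y^-\le Y^+$ be two walkers, $\tau$ their meeting time, $\Delta=Y^+-Y^-$ and $M=\hat Y^+-\hat Y^-$. Then $M\ge0$, $M_0>0$ if $\Delta_0>0$, and
\[
\P(\tau>s)\le C(\Delta_0+|K_0|)/\br s .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each walker jumps at rate $2$, and a jump reveals at most a geometric number of velocities, with parameter $1/2$. All but a bounded number of the revealed velocities are forgotten at rate $2$. The inequalities follow.

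(ii) Consider one walker and the chain seen from it. From a state with $|K|\le k_*$, this chain is at time $1$ in the unique state with $|K|=2$, with probability at least $c(k_*)>0$. By (i) and Harris' theorem~\cite{DMT}, it has an invariant law $\nu$, and expectations of any $f$ with $|f|\le|K|^q$ are within $C|K_0|^qe^{-ct}$ of $\nu(f)$. The length of a jump is at most the value of $|K|$ after it, so the mean velocity of the walker is at most $C|K|$. Its $\nu$-average vanishes by reflection symmetry. Integrating over time shows that $\hat Y$ exists and that $|\hat Y-Y|\le C|K|$. Other walkers only enlarge the revealed set, so this remains true in their presence, and $\hat Y$ is a martingale by construction. Its predictable quadratic variation grows at rate at most $C|K|^3$. By (i), $\E\int_0^\rho|K_t|^3dt\le|K_0|^3+C\E\rho$, and Doob's inequality concludes.

(iii) This follows from the ergodic theorem and the martingale central limit theorem~\cite[Theorem 7.1.4]{EK}. The displacement between two visits to the state $|K|=2$ is not identically zero, so $D>0$.

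(iv) We may ignore the other walkers. Order preservation gives $M\ge0$. Suppose that $\Delta>0$ and $|K|\le k_*$ at an integer time $n$. With probability at least $c(k_*)>0$, during the next unit of time $Y^-$ stays put, $Y^+$ makes a prescribed number of jumps to the right, and all velocities outside their two wells are forgotten. Since $|M-\Delta|\le C|K|$, this number can be chosen so that $M_{n+1}\ge M_n+1$. A nonnegative martingale cannot leave $0$, hence $M_0>0$.

We now adapt a standard martingale argument~\cite[Chapter 17]{LPW}. For $r\ge1$, let $\rho$ be the first integer $n$ with $\Delta_n=0$ or $M_n>r$. Let $S$ be the number of $n<\rho$ with $|K_n|\le k_*$. For $k_*$ large, (i) gives $\E\rho\le|K_0|+C\,\E S$. The function $f(x)=r(1-e^{-x/r})$ is concave, so $f(M_n)$ is a nonnegative supermartingale. At each time counted by $S$ it decreases on average by at least $c/r$, because $f''\le-e^{-2}/r$ on $[0,r+1]$. Thus $\E S\le CrM_0$, and for $s\ge1$,
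\[
\P(\tau>s)\le\frac{M_0}r+\frac{|K_0|+CrM_0}{\lfloor s\rfloor}.
\]
Take $r=\sqrt s$ and use $M_0\le\Delta_0+C|K_0|$.
\end{proof}

\subsection{Walkers on the ring}

Set $R=\lceil\log^2N\rceil$, and call a quantity \emph{negligible} if it is $O(N^{-p})$ for every $p$. We assume:
\begin{itemize}
\item[(H)] the law of $\sigma(0)$ has a density with respect to the uniform law that is bounded uniformly in $N$.
\end{itemize}
The gaps at time $0$ are arbitrary and may depend on $\sigma(0)$. The uniform law is stationary, so (H) holds at all later times. Outside an event of negligible probability, up to time $N^3$:
\begin{itemize}
\item[(G1)] any $R$ consecutive sites contain a well;
\item[(G2)] each velocity is resampled in every time interval of length $R$;
\item[(G3)] a given walker jumps at most $CR$ times in every time interval of length $R$.
\end{itemize}
Call $\sigma$ \emph{regular} if, starting from $\sigma$, (G1) fails with probability at most $N^{-100}$. By Markov's inequality, irregular configurations have negligible uniform measure. So, outside a negligible event, all configurations visited before time $N^3$ are regular, as are those obtained from them by at most two flips. Negligible events are discarded from now on, since all our quantities are bounded by powers of $N$.

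\begin{lem}\label{lem:ring}
Let $s\le AN^2$, with $A$ fixed.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item The bound on $\P(\tau>s)$ in Lemma~\ref{lem:line}(iv) holds on the ring up to a negligible error, if $K_0$ lies within distance $CR^2$ of the two walkers.
\item From a regular configuration, $\P(\tau>s)\le C(\Delta_0+R^2)/\br s$.
\item From uniform velocities, the walkers issued from all the wells occupy on average at most $1+CN/\br s$ sites at time $s$.
\item Start a fixed number of walkers from regular configurations, at positions that converge after division by $N$. Divide space by $N$ and time by $N^2/D$. Then their trajectories and meeting times converge jointly in law to those of coalescing standard Brownian motions on $\T$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The bound is trivial if $\Delta_0\ge N/4$. By (G1)--(G3), revealed velocities stay within distance $CR^2$ of a walker. The pair therefore evolves as on $\Z$ until $\Delta\ge N/2$. By the maximal inequality this happens with probability at most $CM_0/N$, up to a negligible error.

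(ii) By time $R$ each walker has moved by at most $CR^2$, and by (G2) the velocities have become uniform and independent of the initial ones. Enclose the pair between two walkers started at time $R$ from the wells next to two deterministic sites, and apply (i).

(iii) Apply (i) to the walkers started from the first wells to the right of $i$ and of $i+1$, and sum over $i$.

(iv) Consider a walker started at $y$, and another one started at time $R$ from the first well to the right of $y$. By (ii) they merge before time $\sqrt N$ with probability $1-o(1)$, and meanwhile they move by $O(R\sqrt N)$. The second one starts in a uniform environment independent of the initial state, so Lemma~\ref{lem:line}(iii) applies to it. By (ii) again, walkers with the same limiting starting point merge within time $o(N^2)$. The others are independent as long as the sets of velocities that they reveal are disjoint, hence until two of them come within distance $R^3$. By (ii) these two then merge within time $\sqrt N$, with probability $1-o(1)$. The strong Markov property and induction on the number of walkers conclude.
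\end{proof}

\section{Comparison with the instantaneous process}\label{sec:comp}

\subsection{The critical window}

In this subsection and in Sections~\ref{sec:limit} and~\ref{sec:mix}, we assume that $N\ell\to z<\infty$. We also assume (H) and set $T=tN^2/D$, with $t>0$ fixed. Let $\zeta$ be the instantaneous process started from $\bar\eta(0)$ and driven by the same velocities as $\eta$.

\begin{prop}\label{prop:comp}
One has $\P(\eta(T)\ne\bar\eta(T))\to0$. If $t\le1$, then
\[
\P(\bar\eta(T)\ne\zeta(T))\le C\sqrt t+o(1),
\]
where $C$ depends only on $z$, and not on the bound in (H).
\end{prop}

Let $\zeta^r$ be the state reached at time $T$ by the instantaneous process started from $\bar\eta(r)$ at time $r$. Then $\zeta^0=\zeta(T)$, $\zeta^T=\bar\eta(T)$, and $r\mapsto\zeta^r$ changes only at kicks.

Fix a continuous $F:\Xi\to[0,1]$ and write $F(\zeta)$ for $F(\xi(\zeta))$. Consider two instantaneous processes started from $\zeta$ and $\zeta'$, with common velocities started from $\sigma$. We let $q_s(\zeta,\zeta',\sigma)$ denote either
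\[
\P(\zeta(s)\ne\zeta'(s))\qquad\text{or}\qquad\E[F(\zeta(s))-F(\zeta'(s))].
\]
Set $s=T-r$ and
\[
\mathcal I(r)=\E\sum_{k=1}^Nq_{s}\bigl(\Pi_{\sigma^k}\eta,\Pi_{\sigma^k}\bar\eta,\sigma^k\bigr),
\]
where $(\eta,\sigma)$ is the state at time $r$. Summing over the flips gives, for the first and second choice of $q$ respectively,
\begin{equation}\label{eq:duhamel}
\P(\bar\eta(T)\ne\zeta(T))\le\int_0^T\mathcal I(r)\,dr,\qquad
\E F(\bar\eta(T))-\E F(\zeta(T))=\int_0^T\mathcal I(r)\,dr.
\end{equation}
By Lemmas~\ref{lem:kick} and~\ref{lem:ring}(ii), each term of $\mathcal I(r)$ is at most $CR^2/\br s$ in absolute value.

The typical kick involves two flips. Suppose that the particles near a well $i$ are at rest and that $\sigma_{i+1}$ flips. Let $j$ be the first well to the right of $i$ in $\sigma^{i+1}$. The particles $i+1,\dots,j$ move left together, so mass flows from $i$ to $j$ at unit rate. Suppose that $\sigma_k$ flips while a mass $u>0$ remains at $i$. By Lemma~\ref{lem:kick}, this is a kick exactly when $i\le k<j$. It leaves a mass $c_ku$ at the first well $i_k$ to the left of the new ridge $k$, where $c_i=1/2$ and $c_k=1$ for $k>i$. Accordingly, with $\bar\eta^{\,i}=\bar\eta+\bar\eta_i(\delta_j-\delta_i)$, define
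\[
\Lambda^+=\sum_i\sum_{k=i}^{j-1}\int_0^{\bar\eta_i}q_s\bigl(\bar\eta^{\,i}+c_ku(\delta_{i_k}-\delta_j),\ \bar\eta^{\,i},\ (\sigma^{i+1})^k\bigr)\,du .
\]
Let $\Lambda^-$ be its mirror image, and let $\Lambda=\Lambda^++\Lambda^-$, evaluated at time $r$.

\begin{lem}\label{lem:two}
For $2\ell\le r\le T$:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item the expected number of particles moving at time $r$ is at most $CR^2/N$;
\item $\mathcal I(r)=\E\Lambda+O\bigl(R^5N^{-2}/\br s\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $k$. Let $B$ be the set of particles within distance $4R$ of $k$, let $W=(r-2\ell,r]$, and let $m_k$ be the total mass between the particles of $B$ at time $r-2\ell$. Note that $m_k\le\ell$ and $\sum_km_k\le CR\ell$.

Outside a negligible event, on each side of $k$ there is a well at distance between $3R$ and $4R$ whose velocities do not flip during $W$. The particles between these two wells evolve independently of all the others, and the length of the interval that they span does not increase. They are therefore at rest at time $r$, unless a velocity of $B$ flips during $(r-m_k,r]$. Given $\F_{r-2\ell}$, where $(\F_r)$ is the filtration of the process, such a flip has probability at most $CRm_k$. Summing over $k$ proves (i).

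For (ii), let $n_k$ be the number of flips in $B$ during $W$. If $n_k=0$, the $k$-th term of $\mathcal I(r)$ vanishes. The conditional probability that $n_k\ge2$, with one flip in $(r-m_k,r]$, is at most $CR^2m_k\ell$. So the case $n_k\ge2$ contributes $O(R^5\ell^2/\br s)$ in total.

If $n_k=1$, we use the Mecke formula~\cite[Theorem 4.1]{LP}. It expresses the contribution as an integral, over $b\in B$ and $r'\in W$, of the same term with a flip of $\sigma_b$ added at time $r'$, on the event $\{n_k=0\}$. Only $|b-k|\le2R$ can contribute, since otherwise a well separates $b$ from $k$. Only $r'\ge r-\ell$ can contribute, since otherwise the particles near $k$ are at rest again at time $r$. The added flip then acts on particles at rest and changes nothing beyond the two wells above. This is the two-flip situation just described. The integral therefore equals the terms of $\Lambda$ with second flip $k$, restricted to $\{n_k=0\}$.

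These terms are bounded by $CR^2m_k/\br s$, and $\P(n_k\ge1\mid\F_{r-2\ell})\le CR\ell$. Removing the restriction thus costs $O(R^4\ell^2/\br s)$ in total.
\end{proof}

The next lemma removes the logarithmic losses from the main term.

\begin{lem}\label{lem:sharp}
Let $r\ge2\sqrt N$ and $r_1=r-\sqrt N$. Uniformly in $r$ and in $E\in\F_{r_1}$,
\[
\E[\,|\Lambda|\,;E\,]\le\frac{C\,\P(E)+o(1)}{N\br s},
\]
where $C$ depends only on $z$ and on an upper bound for $t$.
\end{lem}

\begin{proof}
We always have $|\Lambda|\le CR^3/(N\br s)$. By Lemmas~\ref{lem:kick} and~\ref{lem:two}(i), a kick occurs in $(r_1,r]$ with probability $O(R^2N^{-1/2})$. We may therefore assume that $\bar\eta$ follows the instantaneous rule on this interval.

At time $r_1+R$ the velocities are uniform and independent of $\F_{r_1}$, by (G2). Let $Y^i$ be the walker started at that time from the first well to the right of $i$. By Lemma~\ref{lem:ring}(ii), the mass $\bar\eta_i(r_1)$ is carried by $Y^i$ at time $r$, except with conditional probability $O(R^2N^{-1/4})$. The exceptional masses contribute $o(1)/(N\br s)$.

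Each term of $\Lambda$ is bounded by the mass involved times the probability that the walkers from $i_k$ and $j$ have not met at time $s$. Let $K$ consist of the velocities revealed by $Y^i$ at time $r$, together with those needed to find $j$ and $i_k$. Both the number of indices $k$ and the distance $j-i_k$ are at most $|K|$. By Lemmas~\ref{lem:line}(i) and~\ref{lem:ring}(i), the conditional expectation given $\F_{r_1}$ of the remaining contribution is at most
\[
\sum_i\bar\eta_i(r_1)\,\frac{C\,\E|K|^2}{\br s}\le\frac{C\ell}{\br s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
The first claim follows from Lemma~\ref{lem:two}(i). The expected number of kicks before time $2\sqrt N$ is at most $2N\ell+CR^2N^{-1/2}=O(1)$. Each contributes $O(R^2/N)$ to~\eqref{eq:duhamel}. The error in Lemma~\ref{lem:two}(ii) integrates to $O(R^5/N)$. Hence, for both choices of $q$,
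\begin{equation}\label{eq:main}
\int_0^T\mathcal I(r)\,dr=\int_{2\sqrt N}^T\E\Lambda\,dr+o(1).
\end{equation}
By Lemma~\ref{lem:sharp}, this is at most $C\sqrt T/N+o(1)$.
\end{proof}

\subsection{The thermodynamic limit}

A rougher version of the same comparison works at fixed density.

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
We may assume that $\alpha$ is small. In this proof only, set $R=\lceil\log^2(1/\alpha)\rceil$ and $T=1/(R^4\alpha)$, and let the process be stationary.

By Lemma~\ref{lem:kick}, each change of $\zeta^r$ moves mass from one site to another, so it creates at most one atom. Therefore $n_C(T)$ is at most the sum of three terms:
\begin{itemize}
\item the number of sites occupied at time $T$ by the walkers issued from all the wells;
\item twice the number of particles moving at time $T$;
\item the number of kicks whose two walkers have not met by time $T$.
\end{itemize}
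The first term has mean at most $1+CN/\sqrt T$.

For the second, repeat the proof of Lemma~\ref{lem:two}(i) with $W=(r-1,r]$. The two wells exist except with probability $Ce^{-cR}$. If they do, particle $k$ moves only if $m_k\ge1$ or a velocity of $B$ flips during $(r-m_k,r]$. Stationarity gives $\E m_k\le CR\alpha$, so particle $k$ moves with probability at most $CR^2\alpha$.

For the third, note that the proof of Lemma~\ref{lem:ring}(ii), up to time $T$, needs (G1)--(G3) only within distance $\alpha^{-2}$ of the pair. There they hold with probability $1-O(\alpha^{20})$. So, outside an event of probability $O(\alpha^{10})$, the walkers of a kick at time $r$ have conditional probability at most $CR^2/\br{T-r}$ of not meeting by time $T$. Altogether,
\[
\limsup\frac{\E n_C}N\le C\Bigl(\frac1{\sqrt T}+R^2\alpha+R^4\alpha\sqrt T+\alpha^{10}T\Bigr)\le CR^2\sqrt\alpha.\qedhere
\]
\end{proof}

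\section{Scaling limit}\label{sec:limit}

Let $Q_s$ be the semigroup on $\Xi$ under which the points perform coalescing standard Brownian motions and marks add up when points meet. Let $G_s=Q_sF$.

Take a point $y$ of $\xi\in\Xi$ with mark $m_y$, a number $v\in[0,m_y]$, and $y_-<y_+$ close to $y$. Let $\xi^{\rm split}$ be obtained by replacing $y$ with the points $y_-$ and $y_+$, carrying marks $v$ and $m_y-v$. Let $\xi^\pm$ be obtained by moving $y$ to $y_\pm$. Define
\[
H^\pm=G_s(\xi^{\rm split})-G_s(\xi^\pm),\qquad
h^\pm(s,\xi,y,v)=\lim_{y_\pm\to y}\frac{H^\pm}{y_+-y_-},
\]
\[
J_sF(\xi)=\sum_{y\in\xi}\int_0^{m_y}\frac{h^++h^-}2\,dv .
\]
By Lemma~\ref{lem:reg} in the appendix, these limits exist locally uniformly and are continuous. Moreover $|J_sF|\le C\|F\|_\infty/\sqrt s$, and $h^--h^+$ does not depend on $v$.

To define $\kappa$, take one walker on $\Z$ whose environment has law $\nu$, and call its position $i$. Perform the two flips described in Section~\ref{sec:comp}. Let $M^{(k)}$ be the initial value of the martingale $M$ of Lemma~\ref{lem:line}(iv) for the walkers at $i_k$ and $j$. Set
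\begin{equation}\label{eq:kappa}
a_1=\E M^{(i)},\qquad a_2=\E\sum_{i<k<j}M^{(k)},\qquad\kappa=\frac{2(a_1+a_2)}D .
\end{equation}
Lemma~\ref{lem:line} shows that $0<\kappa<\infty$.

Let $\mu^N_t$ be the law of $\xi(\bar\eta(tN^2/D))$.

\begin{thm}[Scaling limit]\label{thm:limit}
Assume (H), $N\ell\to z$ and $\mu_0^N\to\mu_0$. Then for every $t>0$, $\mu^N_t$ converges to $\mu_t$, where $(\mu_t)$ is the unique measurable family of probabilities on $\Xi$ satisfying
\begin{equation}\label{eq:limit}
\mu_t(F)=\mu_0(Q_tF)+\theta\int_0^t\mu_r(J_{t-r}F)\,dr\qquad\text{for all }F\in C_b(\Xi),
\end{equation}
with $\theta=\kappa z$.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lem:tight}
If $t_N\to t>0$, the sequence $(\mu^N_{t_N})$ is tight on $\Xi$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:comp}, up to a probability $C\sqrt\delta+o(1)$ the process follows the instantaneous rule during the last $\delta N^2/D$ units of time. Halfway through this period the number of atoms is tight, by Lemma~\ref{lem:ring}(iii). Lemma~\ref{lem:ring}(iv), applied along subsequences, shows that the atoms remaining at the end are at mutual distances of order $N$. The marks lie in a compact simplex, and $\delta$ is arbitrary.
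\end{proof}

\begin{lem}\label{lem:kicklimit}
Take the second choice of $q$, and let $r=r'N^2/D$ with $0<r'<t$. Then
\[
N^2\,\E\Lambda-2(a_1+a_2)\,z\,\mu^N_{r'}(J_{t-r'}F)\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Let $r_1=r-\sqrt N$. By Lemmas~\ref{lem:sharp} and~\ref{lem:tight}, we may condition on $\F_{r_1}$ and assume that $\xi=\xi(\bar\eta(r_1))$ lies in a compact set. Its points are then at mutual distances at least some $\beta_0>0$. As in the proof of Lemma~\ref{lem:sharp}, we may assume that at time $r$ the atoms are carried by the walkers $Y^i$, which have moved by $o(N)$.

Cut the ring halfway between two consecutive atoms, and extend the velocities to $\Z$ independently. The walkers evolve as on $\Z$ until one of them has moved by $\beta_0N/4$.

\underline{Step 1: one kick.} Consider a term of $\Lambda^+$ in which the atom corresponding to $y\in\xi$ leaves a mass $v\ell$ at $i_k$ and the rest at $j$. Restart time at $0$ after the two flips. We obtain the chain of Lemma~\ref{lem:line}, with a pair of walkers at $i_k$ and $j$ and one walker for each other atom. The size $|K_0|$ of its revealed set has bounded moments, and $\Delta_0\le|K_0|$. The estimates below are conditional on this initial state.

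Averaged over the unrevealed velocities, the term equals $\E\Psi$, where $\Psi$ is the difference of the two values of $F$ at time $s$. We have $|\Psi|\le1$, and $\Psi=0$ if the pair meets before time $s$.

Fix small $\beta<\beta_0/10$ and $\delta$, and let $r_2=\delta N^2$. Let $\tau$ be the meeting time of the pair, and let $\rho$ be the first time at which some walker has moved by $\beta N$. Lemma~\ref{lem:line}(iv) gives $\E[\tau\wedge r_2]\le C|K_0|\sqrt\delta N$. By Lemma~\ref{lem:line}(ii),
\begin{equation}\label{eq:exit}
\P(\rho\le r_2\wedge\tau)\le\frac{C|K_0|^3\sqrt\delta}{\beta^2N}+o(1/N).
\end{equation}
Outside this event, $\Psi$ vanishes unless $A=\{r_2<\rho\wedge\tau\}$ occurs, and $\P(A)\le C|K_0|/(\sqrt\delta N)$.

On $A$, apply the Markov property at time $r_2$ and Lemma~\ref{lem:ring}(iv). Uniformly on $A$, the conditional expectation of $\Psi$ differs by $o(1)$ from $H^+$, evaluated at time $t-r'-D\delta$ and at the rescaled positions of the walkers. By Lemma~\ref{lem:reg} it therefore equals
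\[
\frac{\Delta_{r_2}}N\bigl(h^+(t-r',\xi,y,v)+\varepsilon\bigr)+o(1),
\]
where $\varepsilon\to0$ uniformly as $\beta,\delta\to0$. The last error contributes $o(1)\,\P(A)=|K_0|\,o(1/N)$.

Optional stopping at $r_2\wedge\rho\wedge\tau$ gives
\[
M_0=\E[M_{r_2};A]+\E[M_\rho;\rho\le r_2\wedge\tau].
\]
By Lemma~\ref{lem:line}(i) and (ii), $|M-\Delta|\le CR$ outside a negligible event, so $M_\rho\le3\beta N$. With~\eqref{eq:exit} this yields
\[
\E[\Delta_{r_2};A]=M_0+O\bigl(|K_0|^3\sqrt\delta/\beta\bigr)+o(1).
\]
Let $N\to\infty$, then $\delta\to0$, then $\beta\to0$. We find that $N\,\E\Psi-M_0\,h^+(t-r',\xi,y,v)$ tends to $0$ in $L^1$, uniformly in $v$. This remains true after summing over $k$, because there are at most $|K_0|$ indices.

\underline{Step 2: summation.} Since $M_0$ is a limit of conditional expectations of $\Delta$, its mean does not depend on which further velocities have been revealed. The chain seen from $Y^i$ has run for a time $\sqrt N-R$, so its law converges to $\nu$. The mean of $M_0$ for $k=i$ therefore tends to $a_1$, and the mean of its sum over $k>i$ tends to $a_2$.

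Rescale $u$ by $\ell$ and add the mirror terms. With $m=m_y$, the contribution of $y$ to $N^2\,\E[\Lambda\mid\F_{r_1}]$ is asymptotically
\[
z\int_0^m\bigl[a_1h^+(u/2)+a_2h^+(u)+a_1h^-(m-u/2)+a_2h^-(m-u)\bigr]du .
\]
Write $h^\pm=h\mp e/2$, where $h=(h^++h^-)/2$ and $e$ does not depend on $v$. The terms in $e$ cancel, and the integral equals $2(a_1+a_2)\int_0^mh\,dv$. Summing over $y$ gives $2(a_1+a_2)z\,J_{t-r'}F(\xi)$. By continuity, $\xi$ may be replaced with $\xi(\bar\eta(r))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemma~\ref{lem:ring}(iv), $\E F(\zeta(T))\to\mu_0(Q_tF)$. Combine~\eqref{eq:duhamel}, \eqref{eq:main} and Lemma~\ref{lem:kicklimit}, using Lemma~\ref{lem:sharp} for domination. This gives
\[
\mu^N_t(F)=\mu_0(Q_tF)+\theta\int_0^t\mu_r^N(J_{t-r}F)\,dr+o(1).
\]
By Lemma~\ref{lem:tight}, every subsequence has a further subsequence along which the measures $dr\,\mu^N_r$ converge on bounded time intervals. The integrand is continuous for $r<t$ and bounded by $C/\sqrt{t-r}$, so the right-hand side converges for every $t$ and $F$. By tightness, $\mu^N_t$ then converges to a probability $\mu_t$ for every $t$, and $(\mu_t)$ solves~\eqref{eq:limit}. Uniqueness is Proposition~\ref{prop:inv}(i).
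\end{proof}

\section{Mixing time and convergence of the invariant measures}\label{sec:mix}

Let $P^N_t$ be the semigroup of $(\eta,\sigma)$, and let $t_{\rm mix}(\epsilon)$ be the first time at which $\sup_\mu\tv{\mu P_t^N-\pi_N}\le\epsilon$.

\begin{thm}[Mixing time]\label{thm:mix}
Assume that $N\ell\to z<\infty$. For every $\epsilon\in(0,1)$ there are $c,C>0$, depending only on $z$ and $\epsilon$, such that $cN^2\le t_{\rm mix}(\epsilon)\le CN^2$ for all large $N$.
\end{thm}

\begin{proof}
\underline{Upper bound.} Take two arbitrary initial states and drive them with the same resamplings. By (G2), at time $R$ the velocities agree and are uniform. From then on, cut time into steps of length $\delta N^2/D$, where $\delta$ is small and fixed. Call a step \emph{clean} if both vectors $\bar\eta,\bar\eta'$ end it where the instantaneous rule would have taken them.

Conditioning on a past event whose probability is bounded below preserves (H). Under such a conditioning, Proposition~\ref{prop:comp} shows that a step is clean with probability at least $1-2C\sqrt\delta-o(1)$.

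By Lemma~\ref{lem:ring}(iii), with probability at least $1/2$ all walkers occupy at most $C/\sqrt\delta$ sites after the first step. So, with probability at least $1/4$, both vectors are then carried by an arc of length at most $(1-c_0\sqrt\delta)N$ whose endpoints are wells. Here $c_0$ does not depend on $\delta$.

Suppose that a later step starts with such an arc, of length $dN$. By order preservation, all walkers from the arc stay between those issued from its endpoints. Let $c_1>0$ be the probability that a Brownian motion of variance $2$ stays below $c_0$ on $[0,1]$ and ends below $-1$. By Lemma~\ref{lem:ring}(iv) and Brownian scaling, with probability at least $c_1-o(1)$ the two extreme walkers end the step at distance at most $(d-\sqrt\delta)_+N$. If $\delta$ is small enough, this happens in a clean step with probability at least $c_1/2$.

After $\lceil\delta^{-1/2}\rceil+1$ steps, with probability bounded below, both vectors are carried by the same single site. They are then equal, and by Proposition~\ref{prop:comp} so are $\eta$ and $\eta'$, up to a probability $o(1)$. The two copies thus coalesce within time $CN^2$ with probability bounded below, uniformly in the initial states. Iterating gives the upper bound.

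\underline{Lower bound.} Start from uniform velocities, with all the mass at the first well to the right of $0$. Fix $\beta>0$. By Proposition~\ref{prop:comp} and Lemma~\ref{lem:ring}(iv), if $t$ is small, then at time $tN^2$ all the mass is within distance $\beta N$ of site $0$ with probability at least $1-\beta$. Under $\pi_N$, which is invariant under shifts of the labels, this event has probability at most $3\beta$. Choose $4\beta<1-\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)--(3)]
Point (2) is Theorem~\ref{thm:mix}.

For point (1), let $\theta=\kappa z$. Choose uniform velocities and an independent sample from $\gamma_\theta$. For each point $y$ of the sample, place the mass $m_y\ell$ at the first well to the right of $Ny$. Then (H) holds and $\mu_0^N\to\gamma_\theta$. By Theorem~\ref{thm:limit} and Proposition~\ref{prop:inv}(ii), $\mu_t^N\to\gamma_\theta$ for every $t$. Given $\epsilon>0$, Theorem~\ref{thm:mix} and Proposition~\ref{prop:comp} provide $t$ such that $\mu_t^N$ is, for large $N$, within total variation distance $2\epsilon$ of the law of $\xi(\eta)$ under $\pi_N$. This law therefore converges to $\gamma_\theta$.

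For point (3), fix $z<\infty$. For large $N$ we have $\ell\ge z/N$. By Proposition~\ref{prop:order}, the largest cluster is then stochastically smaller than on the torus of length $z/N$. By point (1), the latter divided by $N$ converges in law to the largest spacing under $\gamma_{\kappa z}$. As $z\to\infty$, the number of points under $\gamma_{\kappa z}$ tends to infinity in probability. Since the points are uniform, the largest spacing tends to $0$.
\end{proof}

\appendix

\section{The limit equation and its invariant measure}

We keep the notation of Section~\ref{sec:limit}, with $F\in C_b(\Xi)$. We write $\partial_\pm$ for the derivative of $G_s(\xi^{\rm split})$ in $y_\pm$.

\begin{lem}\label{lem:reg}
Each derivative of $G_s$ in a position is bounded by $C\|F\|_\infty/\sqrt s$. The quotients $H^\pm/(y_+-y_-)$ satisfy the same bound. These quotients and the derivatives of $G_s(\xi^{\rm split})$ extend continuously to $y_-=y_+$, jointly in $s>0$, the positions and the marks. At $y_-=y_+=y$,
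\[
h^-=\partial_+G_s,\qquad h^+=-\partial_-G_s,\qquad h^--h^+=\partial_yG_s(\xi).
\]
\end{lem}

\begin{proof}
The function $G$ is continuous on $(0,\infty)\times\Xi$, because Brownian paths cross as soon as they meet and almost surely no meeting occurs exactly at time $s$. On each $\Xi_n$, with the marks fixed, it is a bounded solution of the heat equation with generator one half of the Laplacian.

Two Brownian motions at distance $d$ fail to meet by time $s$ with probability at most $d/\sqrt{\pi s}$. Running all points in one coalescing system gives both bounds.

Each of the two terms of $H^\pm$ solves the heat equation in $y_-$, $y_+$ and the other positions. Hence $H^\pm$ solves it and vanishes on $\{y_-=y_+\}$. Its odd reflection across this hyperplane is a solution in a full neighbourhood, and is therefore smooth. Interior derivative estimates turn the continuity of $H^\pm$ in the marks into continuity of its derivatives. The three identities follow from the definitions, the last one because $H^--H^+=G_s(\xi^+)-G_s(\xi^-)$.
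\end{proof}

\begin{prop}\label{prop:inv}
Let $\theta\ge0$.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item For given $\mu_0$, equation~\eqref{eq:limit} has at most one solution.
\item The constant family $\mu_t=\gamma_\theta$ is a solution.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The total variation distance $d(t)$ between two solutions is bounded and satisfies $d(t)\le C\theta\int_0^t(t-r)^{-1/2}d(r)\,dr$. Iterating this inequality gives $d=0$.

(ii) Clearly $\lambda_1(G_s)$ does not depend on $s$. On $\Xi_{n+1}$, test the heat equation against $\prod_j\varphi(d_j/\varepsilon)$, where the $d_j$ are the spacings and $\varphi$ is smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. Integrate by parts and let $\varepsilon\to0$. By Lemma~\ref{lem:reg} and dominated convergence, $\frac d{ds}\lambda_{n+1}(G_s)$ is minus the integral of
\[
\tfrac12(\partial_+-\partial_-)G_s=\tfrac12(h^++h^-)
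\]
over the faces on which two neighbouring points coincide. These faces are parametrized by $\xi\in\Xi_n$, the double point $y\in\xi$ and its left mark $v\in[0,m_y]$, with measure $\lambda_n(d\xi)\,dv$. Hence
\[
\frac d{ds}\lambda_{n+1}(G_s)=-\lambda_n(J_sF).
\]
Multiply by $\theta^n/Z_\theta$ and sum over $n\ge1$ to get $\frac d{ds}\gamma_\theta(G_s)=-\theta\,\gamma_\theta(J_sF)$. Since $G_s\to F$ pointwise as $s\to0$, integrating over $(0,t]$ gives
\[
\gamma_\theta(F)=\gamma_\theta(Q_tF)+\theta\int_0^t\gamma_\theta(J_sF)\,ds.\qedhere
\]
\end{proof}

\end{document}
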